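\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\crit}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[lem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title[On De Simoi's theorem]{On De Simoi's theorem about cyclicity one
elliptic islands of the standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Simoi proved that, among large parameters, those for which the standard map has
infinitely many elliptic islands of cyclicity one form a null set, which is nevertheless
residual and has Hausdorff dimension at least $1/4$. We give a short, self-contained proof
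of this theorem, including the accumulation of the islands on a locally maximal hyperbolic
set. Each itinerary is reduced to a concave function of one variable, whose maximum
controls both the existence and the stability of the corresponding periodic orbits. The
proof also shows that the dimension is at most $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Area-preserving maps are expected to show regular and chaotic motion side by side. The
usual test case is the standard family $f_k$ of Chirikov and Taylor \cite{Ch}. It is
integrable for $k=0$, while for large $k$ it is strongly hyperbolic outside two thin
strips, which form the \emph{critical set}. Sinai \cite{Si} asked whether its metric
entropy is positive, and the recent preprints \cite{OAI,Sl} give a positive answer for all
large $k$. Passages through the critical set can still produce stable orbits. Duarte
\cite{Du} showed that, for a residual set of large parameters, elliptic islands accumulate
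on a hyperbolic set which nearly fills the torus; see also Gorodetski \cite{Go}. In the
sense of measure, such parameters should be exceptional.

\begin{conjecture}[Carleson \cite{Ca}]
The parameters for which $f_k$ has an elliptic island have density zero at infinity.
\end{conjecture}

De Simoi \cite{DS} studied the islands whose centers enter the critical set once per
period, that is, those of \emph{cyclicity one} in the terminology of \cite{GK}. He proved
that almost every large parameter has finitely many of them, and that Duarte's conclusion
holds for these islands alone, on a set of parameters of Hausdorff dimension at least
$1/4$. His proof, the only one we know of, rests on a long geometric analysis of a Markov
structure and of its dependence on $k$.

Here we prove the same theorem by working directly with the second order recurrence
satisfied by the orbits. There are four simplifications.
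\begin{enumerate}[(1)]
\item The Markov rectangles, slope fields and parameter semiflows of \cite{DS} are
replaced by one contraction and one bound on the inverse of a tridiagonal matrix.
\item The two nested inductions which locate the islands, and the differential equation
for their multipliers, are replaced by the identity \eqref{e_key}. It bounds the length of
a window of stability both from above and from below.
\item No summation lemma is needed. The sum over itineraries converges because certain
subintervals of $[0,1]$ are disjoint.
\item The covering of the parameter line by ordered generations of bicylinders is replaced
by a greedy choice of letters at one fixed parameter (Proposition~\ref{p_tangency}).
\end{enumerate}
No result of \cite{DS} or \cite{Du} is used. Beyond calculus, we need only the cone
criterion, the mass distribution principle, and the Birkhoff normal form with Moser's twist
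theorem.

Section~\ref{s_def} contains the statement. In Section~\ref{s_coding} we code orbit
segments and construct the hyperbolic set. The theorem is proved in Section~\ref{s_proof}.
A dimension estimate and a normal form computation are given in the appendix.

\section{Definitions and statement of results}\label{s_def}

We use the same map and the same critical set as \cite{DS}. Let $\T=\R/\Z$ and define
$f_k:\T^2\to\T^2$ by
\[
f_k(x,y)=(y,\,g(y)-x),\qquad g(x)=2x+k\cos2\pi x .
\]
A number $x$ is \emph{critical} if $|g'(x)|<80\pi\sqrt k$. The \emph{critical set}
$\crit(k)$ consists of the points $(x,y)$ with $x$ critical. It is the union of two strips
of width $O(k^{-1/2})$ around $x=0$ and $x=1/2$. They are exchanged by the involution
\begin{equation}\label{e_symmetry}
(x,y)\mapsto(\tfrac12-x,\tfrac12-y),
\end{equation}
which commutes with $f_k$. Sets of the following kind were constructed in \cite{Du,DS}.

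\begin{prp}\label{p_hyp}
For large $k$, the map $f_k$ has a locally maximal hyperbolic set $\Lambda(k)$, disjoint
from $\crit(k)$, such that:
\begin{enumerate}[(a)]
\item for $k>k^*$ there is an injection $\Lambda(k^*)\to\Lambda(k)$ which conjugates the
dynamics, and the image of each point depends smoothly on $k$;
\item $\Lambda(k)$ is $O(k^{-1/2})$-dense in $\T^2$.
\end{enumerate}
\end{prp}

\begin{mydef}
The \emph{cyclicity} of a periodic orbit is the number of its points in $\crit(k)$. An
elliptic point of period $N$ is the \emph{center of an elliptic island} if it is surrounded
by arbitrarily small $f_k^N$-invariant closed curves. Islands are counted by their centers
and inherit their cyclicity.
\end{mydef}

\begin{mthm}
There is $k_0>1$ with the following properties.
\begin{enumerate}[(a)]
\item The set of $k\ge k_0$ for which $f_k$ has infinitely many elliptic islands of
cyclicity one has Lebesgue measure zero. In fact, its Hausdorff dimension is at most $1/2$.
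\item There is a residual set $\mathcal R\subset[k_0,\infty)$, of Hausdorff dimension at
least $1/4$ in every subinterval, such that for $k\in\mathcal R$ the map $f_k$ has
infinitely many elliptic islands of cyclicity one, and their centers accumulate at every
point of $\Lambda(k)$.
\end{enumerate}
\end{mthm}

Our $\Lambda(k)$ is a full shift and differs slightly from the set constructed in
\cite{DS}. Item (b) is proved for both sets at once; see Remark~\ref{r_DS}.

Apart from the bound $1/2$, the theorem is De Simoi's. We also keep his general plan:
estimate one parameter window for each itinerary, apply the Borel--Cantelli lemma for (a),
and for (b) place a prescribed word between two words of comparable expansion and build a
Cantor set of parameters. For sinks of dissipative maps, the analogue of the measure
statement is due to Tedeschini-Lalli and Yorke \cite{TLY}, and that of the bound $1/2$ to
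Wang \cite{Wa} and to Berger and De Simoi \cite{BDS}.

Our tools are classical. The coding is the anti-integrable method of Aubry and Abramovici
\cite{AA} (see also \cite{BT}), used here up to the edge of the critical set. Describing a
segment by its two end values goes back to Shilnikov \cite{Sh}. Giorgilli and Lazutkin
\cite{GL} proposed to classify the islands of the standard map, and to predict their
parameters, by symbolic codes. The trace formula \eqref{e_trace} is a reduced form of the
determinant formula of MacKay and Meiss \cite{MM}. The twist condition is checked by
rescaling to the H\'enon map, as in \cite{Du,MR}.

Throughout, $k$ exceeds a large absolute constant $k_0$. Constants in $O(\cdot)$ are
absolute; in particular, they do not depend on the length of an orbit. We write
\[
A\approx A'\quad\text{if}\quad e^{-0.01}\le A/A'\le e^{0.01}.
\]

\section{Dynamically adapted coding}\label{s_coding}

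\subsection{Words and orbit segments}
Put $d(x)=k-k|\cos2\pi x|$. Since $g'(x)=2-2\pi k\sin2\pi x$ and
$k|\sin2\pi x|=\sqrt{d(2k-d)}$, we have
\begin{equation}\label{e_depth}
\begin{aligned}
d(x)\ge684&\ \Longrightarrow\ 2\pi k|\sin2\pi x|\ge200\sqrt k+4,\\
d(x)\le799&\ \Longrightarrow\ |g'(x)|<80\pi\sqrt k,\\
d(x)\ge801&\ \Longrightarrow\ |g'(x)|>80\pi\sqrt k.
\end{aligned}
\end{equation}

\begin{mydef}[Words]
A \emph{letter} is a pair $(I,m)$, where $m\in\Z$ and $I$ is one of the sixteen intervals
$[l/2,(l+1)/2]\subset[-4,4]$, $l\in\Z$. It is \emph{admissible} at $k$ if $|m|<k-700$, and
\emph{reduced} if $I\subset[0,1]$. A \emph{word} is any finite or bi-infinite sequence of
letters $(I_j,m_j)$. It is admissible, or reduced, if all its letters are. A
\emph{solution} of the word is a real sequence such that, for each letter,
\begin{equation}\label{e_rec}
g(x_j)=x_{j-1}+x_{j+1}+m_j,\qquad x_j\in I_j .
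\end{equation}
For a finite word, indexed by $1\le j\le n$, we prescribe \emph{end values}
$(x_0,x_{n+1})=(\xi,\eta)\in[-4,4]^2$.
\end{mydef}

The points $(x_j,x_{j+1})$ of a solution project to an orbit segment of $f_k$. Equation
\eqref{e_rec} can be written as
\begin{equation}\label{e_cos}
k\cos2\pi x_j=m_j+(x_{j-1}-2x_j+x_{j+1}),
\end{equation}
where the term in parentheses has modulus at most $16$.

Conversely, consider an orbit, or an orbit segment with end values in $[-4,4]$, whose other
coordinates avoid $\frac12\Z$. Represent these coordinates in $(0,1)$. Then \eqref{e_rec}
determines a reduced word, which we call the \emph{itinerary}. By \eqref{e_depth} and
\eqref{e_cos},
\begin{equation}\label{e_itin}
x_j\text{ is not critical}\ \Longrightarrow\ |m_j|<k-780 .
\end{equation}

\begin{lem}\label{l_coding}
An admissible word, with given end values if it is finite, has exactly one solution. If two
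admissible words have the same letters at the positions $|j|\le r$, then their solutions
satisfy $|x_j-x_j'|\le2^{|j|-r}$ at these positions.
\end{lem}

\begin{proof}
For $x\in\prod I_j$, the right side of \eqref{e_cos} has modulus less than $k-684$. Apply
to it the inverse of the function $k\cos2\pi(\cdot)$ on $I_j$. This defines a self-map of
$\prod I_j$ whose fixed points are the solutions. By \eqref{e_depth}, its Lipschitz
constant in the supremum norm is at most $4/(200\sqrt k)<1/2$. For the second claim, the
same bound shows that $\Delta_i=\max_{|j|\le i}|x_j-x'_j|$ satisfies
$\Delta_i\le\Delta_{i+1}/2$ for $i<r$, while $\Delta_r\le1$.
\end{proof}

Let $w$ be an admissible word of length $n$. Let $H$ be the $n\times n$ tridiagonal matrix
with entries $g'(x_1),\dots,g'(x_n)$ on the diagonal and $-1$ next to it. Set
\[
X_w(\xi,\eta)=x_1,\qquad D_w(\xi,\eta)=\det H,\qquad L_w=|D_w(0,0)| .
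\]
All three depend on $k$. For the empty word, $X_w=\eta$ and $D_w=L_w=1$. Write $\bar w$ for
the word $w$ read backwards. By uniqueness, $L_{\bar w}=L_w$ and
\begin{equation}\label{e_prefix}
x_n=X_{\bar w}(\eta,\xi),\qquad X_w(\xi,\eta)=X_u(\xi,x_{p+1}),
\end{equation}
where $u$ consists of the first $p$ letters of $w$.

\subsection{Dependence on the end values and on the parameter}
The next lemma contains all the estimates on the hyperbolic part of the dynamics that we
need.

\begin{lem}\label{l_est}
Let $w$ be admissible of length $n$.
\begin{enumerate}[(a)]
\item For $1\le j\le n$, the coordinate $x_j$ is analytic in $(\xi,\eta,k)$. Its first
derivative in $k$, and its derivatives of orders $1$, $2$, $3$ in $(\xi,\eta)$, are
$O(k^{-1/2})$.
\item $\partial_\eta x_1=\partial_\xi x_n=1/D_w$.
\item $|D_w|\approx L_w$ on $[-4,4]^2$. If $w=uv$, then $L_w\approx L_uL_v$.
\item $|\partial_k\log L_w|\le n\le\log L_w$.
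\end{enumerate}
\end{lem}

\begin{proof}
We may assume $n\ge1$. The matrix $H$ is symmetric, and $|H_{jj}|\ge200\sqrt k+2$ by
\eqref{e_depth}. Hence $G=H^{-1}$ has norm at most $\gamma=1/(200\sqrt k)$, both on
$\ell^\infty$ and on $\ell^1$. The implicit function theorem, applied to \eqref{e_rec},
gives analyticity and
\[
\partial_\xi x=Ge_1,\qquad\partial_\eta x=Ge_n,\qquad\partial_kx=-G(\cos2\pi x_j)_j .
\]
If $\partial^r$ is a derivative of order $r\ge2$ in $(\xi,\eta)$, then $(H\partial^rx)_j$
is a sum of products of $g^{(i)}(x_j)=O(k)$ with $i\ge2$ derivatives of $x_j$ of lower
order. By induction on $r$ these products are $O(1)$, which proves (a). Cramer's rule gives
$G_{1n}=G_{n1}=1/D_w$, which proves (b).

By Jacobi's formula for the derivative of a determinant and the $\ell^1$ bound,
\[
\bigl|\partial_\xi\log|D_w|\bigr|=\Bigl|\sum_jG_{jj}\,g''(x_j)\,\partial_\xi x_j\Bigr|
\le4\pi^2k\gamma^2<10^{-3},
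\]
and the same holds for $\eta$. This gives $|D_w|\approx L_w$. If $w=uv$, where $u$ has
length $0<p<n$, the block decomposition of $H$ gives
\[
D_w(0,0)=D_u(0,x_{p+1})\,D_v(x_p,0)\,(1-G^u_{pp}G^v_{11}),
\]
where $G^u$ and $G^v$ are the inverses of the diagonal blocks. The moduli of the first two
factors are within a factor $e^{0.004}$ of $L_u$ and $L_v$, and the last factor is
$1+O(1/k)$. This proves (c).

Jacobi's formula also gives $|\partial_k\log L_w|\le n\gamma(2\pi+4\pi^2k\gamma)\le n$.
Finally, a single letter $\alpha$ has $L_\alpha\ge200\sqrt k$, so (c) implies $L_w\ge e^n$.
\end{proof}

\subsection{The hyperbolic set}
Let $\Lambda(k)$ be the set of points $(x_0,x_1)$ given by the solutions of the bi-infinite
reduced words with $|m_j|\le k-900$ for all $j$.

\begin{proof}[Proof of Proposition~\ref{p_hyp}]
By Lemma~\ref{l_coding} the point depends continuously on the word, and the word is the
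itinerary of the point. So $\Lambda(k)$ is compact, invariant and conjugate to a full
shift. It misses $\crit(k)$ because $d(x_j)\ge884$. The differential
$(u,u')\mapsto(u',g'(x_1)u'-u)$ maps the cone $|u'|\ge|u|$ strictly into itself and expands
it, and the inverse does the same to the cone $|u|\ge|u'|$. Hence $\Lambda(k)$ is
hyperbolic. The letter $(I_0,m_0)$ of the itinerary is a locally constant function of the
point near $\Lambda(k)$. An orbit which stays close to $\Lambda(k)$ therefore uses only the
allowed letters, and lies in $\Lambda(k)$. This is local maximality.

For (a), keep the word and change $k$. Smoothness follows from the implicit function
theorem in $\ell^\infty(\Z)$, where the bound on $H^{-1}$ still holds.

For (b), every point is $O(k^{-1/2})$-close to some $(y_0,y_1)\in[0,1]^2$ with
$d(y_0),d(y_1)\ge1000$. Take an allowed word in which, for $j=0,1$, we have $y_j\in I_j$ and
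$|m_j-k\cos2\pi y_j|\le1$. Then $|x_j-y_j|\le17/(200\sqrt k)$ for $j=0,1$, by
\eqref{e_depth} and \eqref{e_cos}.
\end{proof}

\begin{mydef}
A finite admissible word is \emph{safe} at $k$ if $|g'(x_j)|>80\pi\sqrt k$ for
$1\le j\le n$ and all end values. A point is \emph{accessible} if its orbit avoids
$\crit(k)$ and every finite block of its itinerary is a block of some safe word.
\end{mydef}

Safety is an open condition on $k$, and a concatenation of safe words is safe. A word with
all $|m_j|\le k-900$ is safe, so every point of $\Lambda(k)$ is accessible. We shall prove
accumulation at all accessible points.

\begin{rmk}\label{r_DS}
The points of the hyperbolic set of \cite{DS} are also accessible. Consider the connected
components of the set of points $(x_0,x_1)$ such that $|g'(x_j)|\ge8\pi\sqrt k$ for
$j=-1,0,1$. By the construction in \cite{DS}, each iterate of a point $p$ of that
hyperbolic set lies in a component disjoint from the closure of $\crit(k)$. Take the block
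$|j|\le r$ of the itinerary of $p$, and move its end values inside the intervals
$I_{\pm(r+1)}\cap\{d\ge684\}$. All coordinates keep $|g'|\ge200\sqrt k$, so the points
$(x_j,x_{j+1})$ with $|j|\le r$ stay in their components. Hence the block becomes safe when
the letters $(I_{\pm(r+1)},0)$ are attached to its two ends.
\end{rmk}

\section{Proof of main results}\label{s_proof}

Let $B=[-\frac1{100},\frac1{100}]$, and let $w$ be admissible of length $n\ge1$. By
\eqref{e_prefix}, the solution with end values $(\xi,\xi)$ closes up to a periodic orbit
exactly when
\[
F_w(\xi)=g(\xi)-X_w(\xi,\xi)-X_{\bar w}(\xi,\xi)
\]
is an integer. If moreover $\xi\in B$, we call this orbit a \emph{$w$-orbit}, and we denote
by $T$ the trace of $df_k^{n+1}$ at its points. The theorem follows from an upper and a
lower bound on the parameter windows in which $w$-orbits are stable.

\begin{lem}\label{l_upper}
Let $w$ be admissible on a compact interval $J$ of length at most $1/2$. For each $k\in J$
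there are finitely many $w$-orbits. The set $E_w$ of $k\in J$ for which one of them has
$|T|\le2$ has diameter at most $\max_J(kL_w^2)^{-1}$.
\end{lem}

\begin{lem}\label{l_lower}
Let $v$ be safe on a compact interval $J$. Let $S_v$ be the set of parameters at which, for
some word $w$ containing $v$ as a block, some $w$-orbit consists of centers of elliptic
islands of cyclicity one. There is $c>0$ such that every subinterval of $J$ of sufficiently
small length $\eps$ contains an interval of length $c\eps^4$ lying in $S_v$.
\end{lem}

We also use the following standard fact, proved in Appendix~\ref{a_dim}.

\begin{lem}\label{l_dim}
Let $O_1,O_2,\dots\subset\R$ be open. Suppose that for each $i$ there is $c_i>0$ such that
every interval of sufficiently small length $\eps$ contains an interval of length
$c_i\eps^4$ lying in $O_i$. Then $\bigcap_iO_i$ is residual and has Hausdorff dimension at
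least $1/4$ in every interval.
\end{lem}

\begin{proof}[Proof of the Main Theorem]
(a) Fix $0<\delta\le1/4$ and $J=[k_1,k_1+\delta]$. Let $W_n$ be the finite set of reduced
words of length $n\ge1$ which are admissible at $k_1$, and put $\ell_w=L_w(k_1)$.

Let $k\in J$. By \eqref{e_itin}, an orbit of cyclicity one and least period $n+1\ge2$ is,
up to the symmetry \eqref{e_symmetry}, a $w$-orbit with $w\in W_n$. The fixed points are
the points $(x,x)$ with $k\cos2\pi x\in\Z$, and there are finitely many. So, if $f_k$ has
infinitely many islands of cyclicity one, Lemma~\ref{l_upper} shows that $k\in E_w$ for
infinitely many $w\in\bigcup_nW_n$. By Lemma~\ref{l_est}(d) we have
$L_w\ge e^{-n\delta}\ell_w\ge\ell_w^{1-\delta}$ on $J$, whence
\begin{equation}\label{e_Ew}
\operatorname{diam}E_w\le k_1^{-1}\ell_w^{-2(1-\delta)} .
\end{equation}

At the parameter $k_1$, consider the intervals $\{X_w(0,\eta):0\le\eta<1\}\subset[0,1]$ for
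$w\in W_n$. They are pairwise disjoint: the point $(0,x_1)$ determines
$x_2,\dots,x_{n+1}\in[0,1)$, and hence the word. Their lengths are $\approx1/\ell_w$ by
Lemma~\ref{l_est}(b),(c). Thus $\sum_{w\in W_n}\ell_w^{-1}\le2$. Since $\ell_w\ge e^n$, for
every $q>1$ we get
\begin{equation}\label{e_sum}
\sum_{n\ge1}\sum_{w\in W_n}\ell_w^{-q}\le2\sum_{n\ge1}e^{-n(q-1)}<\infty .
\end{equation}
Therefore $\sum_w(\operatorname{diam}E_w)^s<\infty$ for $s>1/(2-2\delta)$, and the set of
parameters lying in infinitely many $E_w$ has zero $s$-dimensional Hausdorff measure. Cover
$[k_0,\infty)$ by countably many such intervals $J$, and let $\delta\to0$.

(b) Consider the countably many pairs $(v,J)$, where $J\subset(k_0,\infty)$ is a compact
interval with distinct rational endpoints and $v$ is safe on $J$. Let $O_{v,J}$ be the
interior of $S_v\cup(\R\setminus J)$. Every short interval has an open half which lies
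either in $J$ or outside $J$. So, by Lemma~\ref{l_lower}, the sets $O_{v,J}$ satisfy the
hypothesis of Lemma~\ref{l_dim}. Hence $\mathcal R=(k_0,\infty)\cap\bigcap O_{v,J}$ is
residual in $[k_0,\infty)$ and has dimension at least $1/4$ in every subinterval.

Let $k\in\mathcal R$, let $p$ be accessible and let $r\ge1$. The block $|j|\le r$ of the
itinerary of $p$ lies in a word $v$ which is safe at $k$, and therefore on some rational
interval $J\ni k$. Then $k\in S_v$. By Lemma~\ref{l_coding}, some center of an island of
cyclicity one is within $2^{1-r}$ of $p$ in each coordinate. This center is not $p$,
because the orbit of $p$ avoids $\crit(k)$. As $r$ is arbitrary, the centers accumulate at
$p$. In particular, there are infinitely many of them.
\end{proof}

\begin{rmk}
For $\delta=1/4$, estimates \eqref{e_Ew} and \eqref{e_sum} show that $\bigcup_wE_w$ has
measure $O(1/k_1)$. An elliptic fixed point has $|g'(x)|<2$ and $k\cos2\pi x\in\Z$, which
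forces $k$ to be within $O(1/k)$ of an integer. So we also recover Carleson's conjecture
for islands of cyclicity one, obtained in \cite{DS} along with the theorem.
\end{rmk}

\subsection{Proof of Lemmas~\ref{l_upper} and~\ref{l_lower}}
There are three stages. The first relates the trace to the maximum of $F_w$. The second
produces an approximate tangency at any given parameter. The third closes this tangency up
to a periodic orbit.

\subsubsection*{Stage 1: the trace}
Write $F=F_w$. By Lemma~\ref{l_est}(a), and since $\cos2\pi\xi>0.998$ on $B$,
\[
\partial_kF\approx1\quad\text{and}\quad F''\approx-4\pi^2k\quad\text{on }B,
\qquad F'(0)=O(1).
\]
So $F$ attains its maximum $M_w(k)$ over $B$ at a point $\xi_c=O(1/k)$, and $F<M_w-1$ at the
ends of $B$. Moreover, all difference quotients of $k\mapsto M_w(k)$ are $\approx1$.

Consider a $w$-orbit, given by $F(\xi_*)=m\in\Z$, and put $D=D_w(\xi_*,\xi_*)$. By
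Lemma~\ref{l_est}(b), the map $(\xi,\eta)\mapsto(\xi,X_w(\xi,\eta))$ defines local
coordinates near the periodic point. In these coordinates $f_k^{n+1}$ is the map
$(\xi,\eta)\mapsto(\eta,\zeta)$ given by
\begin{equation}\label{e_return}
X_w(\eta,\zeta)+X_{\bar w}(\eta,\xi)=g(\eta)-m .
\end{equation}
Indeed, this is the relation $x_{n+2}+x_n=g(x_{n+1})-m$. Its linearization at
$\xi=\eta=\zeta=\xi_*$ is $(d\zeta+d\xi)/D=(F'(\xi_*)+2/D)\,d\eta$. Therefore
\begin{equation}\label{e_trace}
T=2+DF'(\xi_*).
\end{equation}
Cauchy's mean value theorem, applied to $(F')^2$ and $F$ between $\xi_c$ and $\xi_*$, gives
$F'(\xi_*)^2=2|F''(\tilde\xi)|(M_w-m)$ for some $\tilde\xi\in B$. Since $|D|\approx L_w$, we
obtain
\begin{equation}\label{e_key}
(2-T)^2=\vartheta\cdot8\pi^2kL_w^2\,\bigl(M_w(k)-m\bigr),\qquad|\log\vartheta|\le0.03 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l_upper}]
The function $F$ is bounded and strictly concave on $B$, so it takes integer values at
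finitely many points. Let $\lambda=\max_J(kL_w^2)^{-1}$. If $k\in E_w$, then \eqref{e_key}
gives $M_w(k)\in[m,m+\lambda/2]$ for some integer $m$. Since $M_w(J)$ has length less than
$0.6$, only one $m$ can occur. The difference quotients of $M_w$ are $\approx1$, so
$\operatorname{diam}E_w\le\lambda$.
\end{proof}

\subsubsection*{Stage 2: approximate tangencies}
In this stage $k$ is fixed. For admissible words $a,b$ and $s,t\in[-4,4]$, let
\[
\Phi_{a,b}(s,t)=\max_{\xi\in B}\,\bigl[g(\xi)-X_a(\xi,s)-X_b(\xi,t)\bigr].
\]
An integer value of $\Phi_{a,b}$ corresponds to a tangency between a curve of points with
future $a$ and a curve of points with past $\bar b$. The next proposition plays the role
that the thickness of Cantor sets plays in \cite{Du}.

\begin{prp}\label{p_tangency}
For $0<\eps<1$ there are an integer $m$ and words $a,b$, with all $|m_j|\le0.8k$, such that
\[
1/\eps\le L_a,L_b\le14k/\eps,\qquad|\Phi_{a,b}(0,0)-m|\le2\eps .
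\]
\end{prp}

\begin{proof}
Let $m$ be an integer nearest to $\max_Bg$. The pair of empty words satisfies
\begin{equation}\label{e_ind}
\tfrac12\le L_a/L_b\le2,\qquad|\Phi_{a,b}(0,0)-m|\le1/L_a+1/L_b .
\end{equation}
We show that one letter can be appended to each word so that \eqref{e_ind} persists and
each of $L_a,L_b$ grows by a factor between $4k$ and $7k$. It then suffices to stop as soon
as $\min(L_a,L_b)\ge1/\eps$.

\emph{Choice of the next coordinates.} By symmetry, assume $\rho=L_a/L_b\in[1,2]$. By
Lemma~\ref{l_est}(b),(c), the function $\Phi=\Phi_{a,b}$ is monotone in each variable. Its
difference quotients have modulus $\approx1/L_a$ in $s$ and $\approx\rho/L_a$ in $t$. Hence
$|\Phi(0,\frac14)-m|\le3.51/L_a$, and $\Phi(s_0,\frac14)=m$ for some $|s_0|\le3.6$.

Let $s$ be an odd multiple of $\frac18$ nearest to $s_0$. Since $|s-s_0|\le\frac18$, we can
compensate for this move in the second variable: there is $t$ with
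\[
\Phi(s,t)=m,\qquad|t-\tfrac14|\le e^{0.02}/(8\rho).
\]
Then $|\sin2\pi s|=1/\sqrt2$ and $\sin2\pi t\ge\cos(0.81/\rho)\ge1-1/(3\rho^2)\ge2/3$.
Consequently
\begin{equation}\label{e_balance}
0.7\le\rho\,\frac{|\sin2\pi s|}{|\sin2\pi t|}
\le\frac{3\rho^3}{\sqrt2\,(3\rho^2-1)}\le1.6,
\end{equation}
where the last fraction is increasing on $[1,2]$.

\emph{Choice of the letters.} Let $x_0=0,x_1,\dots,x_n,x_{n+1}=s$ be the solution of $a$
with end values $(0,s)$. Write $g(s)-x_n=m'+s'$ with $m'\in\Z$ and $|s'|\le\frac12$, and
take a letter $\alpha=(I,m')$ with $s\in I$. Since $|\sin2\pi s|\ge2/3$, we have
$|m'|\le\sqrt5\,k/3+13\le0.8k$. By construction, $0,x_1,\dots,x_n,s,s'$ is a solution of
$a\alpha$. Lemma~\ref{l_est}(c) gives
\begin{equation}\label{e_growth}
L_{a\alpha}/L_a\approx L_\alpha\approx|g'(s)|\approx2\pi k|\sin2\pi s| .
\end{equation}
For $\xi\in B$, let $y(\xi)$ be the coordinate $x_{n+1}$ of the solution of $a\alpha$ with
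end values $(\xi,s')$. Then $y(0)=s$, so $|y(\xi)-s|\le0.02/L_{a\alpha}$ by
Lemma~\ref{l_est}(b),(c). Also $X_{a\alpha}(\xi,s')=X_a(\xi,y(\xi))$ by \eqref{e_prefix},
and $|\partial_\eta X_a|\le1$. Therefore
\[
|X_{a\alpha}(\xi,0)-X_a(\xi,s)|
\le|X_{a\alpha}(\xi,0)-X_{a\alpha}(\xi,s')|+|y(\xi)-s|
\le\frac{0.51+0.02}{L_{a\alpha}} .
\]
Construct a letter $\beta$ from $b$ and $t$ in the same way. Taking maxima over $\xi\in B$,
we get
\[
|\Phi_{a\alpha,b\beta}(0,0)-m|=|\Phi_{a\alpha,b\beta}(0,0)-\Phi_{a,b}(s,t)|
\le1/L_{a\alpha}+1/L_{b\beta}.
\]
By \eqref{e_growth} both growth factors lie in $[4k,7k]$. By \eqref{e_balance} and
\eqref{e_growth}, the ratio $L_{a\alpha}/L_{b\beta}$ lies between $0.7e^{-0.06}>1/2$ and
$1.6e^{0.06}<2$. So the pair $a\alpha,b\beta$ satisfies \eqref{e_ind}.
\end{proof}

\subsubsection*{Stage 3: closing the orbit}
We need the following fact, which is proved in Appendix~\ref{a_twist}.

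\begin{lem}\label{l_twist}
Every $w$-orbit with $T\in[\frac12,\frac32]$ consists of centers of elliptic islands.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l_lower}]
After rescaling $\eps$, we may write the given subinterval as
$K=[k_*-13\eps,k_*+13\eps]$. Take $m,a,b$ from Proposition~\ref{p_tangency} at the parameter
$k_*$, and put
\[
w=a\,v\,\bar b .
\]
This word is safe on $K$, because its three factors are. It begins with $a$, and $\bar w$
begins with $b$. So at $k_*$, by \eqref{e_prefix} and Lemma~\ref{l_est}(b),(c), the values
$X_w(\xi,\xi)$ and $X_{\bar w}(\xi,\xi)$ are within $4.1\eps$ of $X_a(\xi,0)$ and
$X_b(\xi,0)$. Hence $|M_w(k_*)-m|\le11\eps$, and $M_w(k')=m$ for some $k'$ with
$|k'-k_*|\le12\eps$.

Put $L=L_w(k_*)$. By Lemma~\ref{l_est}(c) we have $\frac12\eps^{-2}\le L\le C\eps^{-2}$,
where $C$ depends only on $v$ and $J$. By Lemma~\ref{l_est}(d),
$|\log(L_w/L)|\le13\eps\log L$ on $K$. Thus $kL_w^2\approx k_*L^2$ on $K$ when $\eps$ is
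small. Consider the parameters
\[
k=k'+\frac{\mu}{8\pi^2k_*L^2},\qquad\tfrac12\le\mu\le2 .
\]
They form a subinterval of $K$ of length at least $c\eps^4$, with $c=c(v,J)>0$. We claim
that it lies in $S_v$.

For such $k$ we have $M_w(k)-m\approx k-k'$, which is positive and small. So the equation
$F_w=m$ has two roots in $B$, at which $F_w'$ has opposite signs. The sign of $D_w$ is
constant, so \eqref{e_trace} gives $T<2$ at one root $\xi_*$. By \eqref{e_key}, $(2-T)^2$ is
within a factor $e^{0.05}$ of $\mu$. Hence $T\in[\frac12,\frac32]$, and Lemma~\ref{l_twist}
applies.

Finally, \eqref{e_trace} gives $|F_w'(\xi_*)|\le2$, so $g'(\xi_*)=O(1)$ and $x_0=\xi_*$ is
critical. The coordinates $x_1,\dots,x_n$ are not critical, because $w$ is safe. The orbit
therefore has least period $n+1$ and cyclicity one.
\end{proof}

\appendix
\section{Technical appendix}

\subsection{Proof of Lemma~\ref{l_dim}}\label{a_dim}
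Each $O_i$ is open and dense, so the intersection is residual. For the dimension we use the
usual Cantor set construction; compare \cite[Chapter~4]{Fa} and \cite{DS}.

Fix $0<s<1/4$. Generation $0$ is an arbitrary compact interval, of length $\ell_0>0$, to
which we give the mass $\mu_0=\ell_0^s$. Suppose that generation $i-1$ consists of disjoint
compact intervals of length $\ell_{i-1}$ and mass $\mu_{i-1}\le\ell_{i-1}^s$. Cut them into
equal pieces of a small length $\eps_i$. In the interior of each piece choose a compact
interval of length $\ell_i=c_i\eps_i^4/2$ lying in $O_i$, and give it the mass
$\mu_i=\mu_{i-1}\eps_i/\ell_{i-1}$. Since $4s<1$, we can take $\eps_i$ so small that
$\mu_i\le\ell_i^s$ and $\ell_i\le\ell_{i-1}/2$.

This defines a nonzero finite measure $\mu$ carried by $\bigcap_iO_i$. An interval $A$ with
$\ell_i\le|A|<\ell_{i-1}$ meets at most $|A|/\eps_i+2$ intervals of generation $i$. Hence
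\[
\mu(A)\le|A|\,\mu_{i-1}/\ell_{i-1}+2\mu_i\le|A|\,\ell_{i-1}^{s-1}+2\ell_i^s\le3|A|^s .
\]
By the mass distribution principle \cite[Chapter~4]{Fa}, a set carrying such a measure has
Hausdorff dimension at least $s$. Now let $s\to1/4$. \qed

\subsection{Proof of Lemma~\ref{l_twist}}\label{a_twist}
We first recall the classical facts; see \cite[\S\S23, 32--34]{SM}. Consider an analytic
germ at a fixed point in the plane, with multipliers $e^{\pm i\theta}$ such that
$e^{ij\theta}\ne1$ for $1\le j\le4$. In a suitable complex coordinate it has the form
\[
z\mapsto e^{i\theta}z(1+\kappa|z|^2)+O(|z|^4).
\]
Once an eigenvector is chosen, $\kappa$ depends continuously on the $3$-jet of the germ.
The condition $\kappa\ne0$ is invariant under all smooth changes of coordinates. If the germ
preserves an analytic area form and $\kappa\ne0$, then by Moser's twist theorem the fixed
point is surrounded by arbitrarily small invariant closed curves. The condition on $\theta$
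holds for $T=2\cos\theta\in[\frac12,\frac32]$, so it remains to show that $\kappa\ne0$ for
the return map \eqref{e_return}.

Let $\sigma=2/(Dg''(\xi_*))$, so that $|\sigma|\le|D\sigma|=O(1/k)$. Substitute
\[
(\xi,\eta,\zeta)=(\xi_*+\sigma u_-,\ \xi_*+\sigma u,\ \xi_*+\sigma u_+)
\]
in \eqref{e_return} and multiply by $D/\sigma$. We obtain
\[
u_++u_-=Tu+u^2+R(u_-,u,u_+),
\]
where $R$ has no constant or linear terms. Its quadratic and cubic coefficients are
$O(1/k)$. Indeed, those coming from $X_w$ and $X_{\bar w}$ are $O(|D\sigma|)$ by
Lemma~\ref{l_est}(a), and the cubic coefficient coming from $g$ is $O(k|D|\sigma^2)$. So the
rescaled return map has the same linear part as the H\'enon map
\[
h_T(u_-,u)=(u,\ Tu+u^2-u_-),
\]
and their $3$-jets differ by $O(1/k)$, uniformly in $w$. Since $k$ is large and
$[\frac12,\frac32]$ is compact, it suffices to check that $\kappa\ne0$ for $h_T$. This is
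well known, and we include the computation.

Let $N(z)=ze^{i(\theta+\tau|z|^2)}$ and
$U(z)=z+\bar z+A_1(z^2+\bar z^2)+A_2z\bar z+A_3(z^3+\bar z^3)$, with $\tau$ and the $A_i$
real. Compare the coefficients of $z^2$, $z\bar z$, $z^3$ and $z^2\bar z$ in the equation
\[
U\circ N+U\circ N^{-1}=TU+U^2+O(|z|^4).
\]
It holds exactly when
\begin{align*}
(T-2)(T+1)A_1&=1,&(2-T)A_2&=2,\\
(T^3-4T)A_3&=2A_1,&-\tau\sin\theta&=A_1+A_2 .
\end{align*}
With these values, the local diffeomorphism $z\mapsto(U(N^{-1}z),U(z))$ conjugates $N$ to
$h_T$ up to $O(|z|^4)$. Hence $\kappa=i\tau$, where
\[
-\tau\sin\theta=\frac{2T+1}{(2-T)(T+1)}\ne0 .
\]
This proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AA} S.~Aubry and G.~Abramovici, Chaotic trajectories in the standard map. The
concept of anti-integrability, \emph{Physica D} 43 (1990), 199--219.

\bibitem{BDS} P.~Berger and J.~De Simoi, On the Hausdorff dimension of Newhouse phenomena,
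\emph{Ann. Henri Poincar\'e} 17 (2016); arXiv:1404.2308.

\bibitem{BT} S.~Bolotin and D.~Treschev, The anti-integrable limit, \emph{Russian Math.
Surveys} 70 (2015); arXiv:1601.06093.

\bibitem{Ca} L.~Carleson, Stochastic models of some dynamical systems, in \emph{Geometric
Aspects of Functional Analysis}, Lecture Notes in Math. 1469, Springer, 1991.

\bibitem{Ch} B.~V. Chirikov, A universal instability of many-dimensional oscillator
systems, \emph{Phys. Rep.} 52 (1979), 263--379.

\bibitem{DS} J.~De Simoi, On cyclicity-one elliptic islands of the standard map,
\emph{J. Mod. Dyn.} 7 (2013); arXiv:1107.3518.

\bibitem{Du} P.~Duarte, Plenty of elliptic islands for the standard family of area
preserving maps, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 359--409.

\bibitem{Fa} K.~Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, 2003.

\bibitem{GL} A.~Giorgilli and V.~F. Lazutkin, Some remarks on the problem of ergodicity of
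the standard map, \emph{Phys. Lett. A} 272 (2000), 359--367.

\bibitem{Go} A.~Gorodetski, On stochastic sea of the standard map, \emph{Comm. Math. Phys.}
309 (2012), 155--192.

\bibitem{GK} A.~Gorodetski and V.~Kaloshin, How often surface diffeomorphisms have
infinitely many sinks and hyperbolicity of periodic points near a homoclinic tangency,
\emph{Adv. Math.} 208 (2007), 710--797.

\bibitem{MM} R.~S. MacKay and J.~D. Meiss, Linear stability of periodic orbits in
Lagrangian systems, \emph{Phys. Lett. A} 98 (1983), 92--94.

\bibitem{MR} L.~Mora and N.~Romero, Moser's invariant curves and homoclinic bifurcations,
\emph{Dynam. Systems Appl.} 6 (1997), 29--41.

\bibitem{OAI} OpenAI, Positive metric entropy for the standard map at large parameters,
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sh} L.~P. Shilnikov, On a Poincar\'e--Birkhoff problem, \emph{Math. USSR-Sb.} 3
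(1967), 353--371.

\bibitem{SM} C.~L. Siegel and J.~K. Moser, \emph{Lectures on Celestial Mechanics},
Springer, 1971.

\bibitem{Si} Ya.~G. Sinai, \emph{Topics in Ergodic Theory}, Princeton University Press,
1994.

\bibitem{Sl} S.~Slijep\v{c}evi\'c, Positivity of metric entropy of the standard map at
large parameters, preprint, 2026, arXiv:2611.09361.

\bibitem{TLY} L.~Tedeschini-Lalli and J.~A. Yorke, How often do simple dynamical processes
have infinitely many coexisting sinks?, \emph{Comm. Math. Phys.} 106 (1986), 635--657.

\bibitem{Wa} X.-J. Wang, The Newhouse set has a positive Hausdorff dimension,
\emph{Comm. Math. Phys.} 131 (1990), 317--332.

\end{thebibliography}

\end{document}
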